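\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Sine}{\mathrm{Sine}_\beta}

\title{Large gaps between random eigenvalues\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Valk\'o and Vir\'ag that, in the bulk limit of the $\beta$-ensembles, an interval of length $\lambda\to\infty$ is empty with probability
\[
\bigl(\kappa_\beta+o(1)\bigr)\lambda^{\gamma_\beta}
\exp\Bigl(-\frac{\beta}{64}\lambda^2+\Bigl(\frac\beta8-\frac14\Bigr)\lambda\Bigr),
\qquad
\gamma_\beta=\frac14\Bigl(\frac\beta2+\frac2\beta-3\Bigr).
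\]
The proof takes place in the finite circular ensemble. Its tools are integration by parts, applied with four explicit polynomials, and H\"older's inequality. It improves the error term to $O(1/\lambda)$. Combined with Selberg's integral, it also gives the value of $\kappa_\beta$ conjectured by Forrester.
\end{abstract}

\section{Introduction}

Random matrices entered physics as Wigner's model for the energy levels of heavy nuclei. One of the first questions about them was how unlikely it is for a long stretch of the spectrum to be empty. For any $\beta>0$ this can be asked of the Gaussian $\beta$-ensemble, which consists of $n$ real points with joint density proportional to
\[
e^{-\beta\sum_k\lambda_k^2/4}\prod_{j<k}|\lambda_j-\lambda_k|^\beta .
\]
When the bulk of the spectrum is magnified so that the mean spacing is $2\pi$, the points converge to a translation invariant process called $\Sine$ [\citet{VV09}]. Let $p_\lambda$ be the probability that $\Sine$ has no point in a given interval of length $\lambda$. By treating the eigenvalues as a charged fluid, \citet{Dy62} was led to an expansion of the form
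\begin{equation}\label{main}
p_\lambda=\bigl(\kappa_\beta+o(1)\bigr)\lambda^{\gamma_\beta}
\exp\Bigl(-\frac{\beta}{64}\lambda^2+\Bigl(\frac\beta8-\frac14\Bigr)\lambda\Bigr),
\qquad\lambda\to\infty .
\end{equation}
His value of $\gamma_\beta$ was corrected for $\beta=1,2,4$ by \citet{dCM73}. For $\beta=2$, rigorous asymptotics are due to \citet{Wi95} and \citet{DIZ97}, and the value of $\kappa_2$ was established by \citet{Kr04}, \citet{Eh06} and \citet{DIKZ07}. See \citet{Fo14} for a survey. The general case was settled by the following theorem.

\begin{theorem}[\citet{VV10}]\label{t:main}
For every $\beta>0$ there is a constant $0<\kappa_\beta<\infty$ such that \eqref{main} is true with
\[
\gamma_\beta=\frac14\Bigl(\frac\beta2+\frac2\beta-3\Bigr).
\]
\end{theorem}

The original proof is the only one we know of for general $\beta$. It writes $p_\lambda$ as the survival probability of an exploding diffusion. It then needs a tail bound for this diffusion, a Girsanov formula that allows explosion, a term-by-term construction of an approximately conditioned drift, and a coupling with a stationary reflected process. \citet{RRZ11} used the same method at the hard edge.

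Here we give an elementary proof of Theorem~\ref{t:main}, with $O(1/\lambda)$ in place of $o(1)$. We work with the \emph{circular $\beta$-ensemble}, which consists of $n$ angles with joint density
\begin{equation}\label{circ}
\frac1{Z_n}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta .
\end{equation}
The one result that we import is the standard description of $\Sine$ as the limit of this ensemble.

\begin{theorem}[\citet{KS09}, \citet{Na14}, \citet{VV17}]\label{t:limit}
Let $\beta>0$, and let $\theta_1,\dots,\theta_n\in(-\pi,\pi]$ have density \eqref{circ}. As $n\to\infty$, the point process $\{n\theta_1,\dots,n\theta_n\}$ converges in distribution to $\Sine$.
\end{theorem}

Theorem~\ref{t:limit} is often taken as the definition of $\Sine$. It replaces the Brownian carousel limit theorem quoted in the original proof, and it carries no estimate on large gaps.

The idea of our proof is as follows. We condition the ensemble to avoid an arc and map the rest of the circle onto $[-1,1]$, obtaining points $x_1,\dots,x_n$. The logarithmic derivative of the gap probability is then an explicit combination of $\E(\sum x_j)^2$ and $\E\sum x_j^2$. Integration by parts gives relations, known as loop equations, between such moments and those of higher power sums. Usually one needs a separate concentration estimate to close these relations. Here the trivial bound $|x_j|\le1$ controls the higher power sums, and four equations give both the main terms and the error bounds.

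Several ingredients have precedents. For $\beta=2$, \citet{Kr04} and \citet{DIKZ07} estimated the logarithmic derivative uniformly in the arc by Riemann--Hilbert analysis. The second paper also maps an arc to a fixed interval, and finds the constant by letting the gap fill the circle. We follow that outline. The rigorous use of loop equations for general $\beta$ goes back to \citet{Jo98}, and \citet{BG13} developed it into full expansions on the macroscopic scale, with hard edges allowed. \citet{BEMN11} used loop equations to predict the soft edge analogue of \eqref{main}, including its constant. Testing a loop equation against a power of a statistic in order to bound its moments is the method behind the local law of \citet{BMP22}.

\subsection*{The constant}

\citet{VV10} left the value of $\kappa_\beta$ as an open problem, and \citet{Fo14} conjectured a formula for it. Since our estimate holds for arcs of any size, a separate short computation settles this too. Let $\gamma_{\mathrm E}$ be Euler's constant, and let
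\[
\varepsilon(z)=\log\Gamma(1+z)-\bigl(z+\tfrac12\bigr)\log z+z-\tfrac12\log2\pi-\frac1{12z}
\]
be the remainder in Stirling's formula, which is $O(z^{-3})$ as $z\to\infty$.

\begin{theorem}\label{t:const}
For every $\beta>0$ we have $\kappa_\beta=2^{-1-19\gamma_\beta/3}e^{3K_\beta}$, where
\[
K_\beta=\frac\beta2\Bigl(\frac1{12}-\zeta'(-1)\Bigr)+\frac{\gamma_{\mathrm E}}{6\beta}
-\frac14\log\frac{\pi\beta^2}{2}+\sum_{j=1}^\infty\varepsilon(j\beta/2).
\]
\end{theorem}

Section~\ref{s:prelim} contains the change of variables, Section~\ref{s:loop} the loop equations and Section~\ref{s:mom} the moment bounds. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}. Section~\ref{s:const}, which is not needed for the main theorem, proves Theorem~\ref{t:const}.

\section{Preliminary results}\label{s:prelim}

The constants $C$, and those implicit in $O(\cdot)$, depend only on $\beta$. We set
\[
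b=\frac\beta2,\qquad a=1-b,\qquad N=b(n-1)+1,
\qquad\text{so that}\qquad \gamma_\beta=\frac{a^2}{4b}-\frac14 .
\]
For $0<s<1$, let $P_n(s)$ be the probability that the ensemble \eqref{circ} has no point in the arc $|\theta|<2\arcsin s$, and put
\[
m=ns,\qquad r=1-s^2,\qquad w(x)=s^2+rx^2 .
\]
Note that $w(\pm1)=1$ and that $x^2\le w(x)\le1$ on $[-1,1]$.

\begin{lemma}\label{l:prelim}
We have $p_\lambda=\lim_{n\to\infty}P_n(\sin\frac{\lambda}{4n})\ge1-\frac{\lambda}{2\pi}$. Moreover,
\begin{equation}\label{rho}
P_n(s)=\int_{[-1,1]^n}\rho\,dx,\qquad
\rho=\frac1{Z_n}\prod_{j<k}|x_j-x_k|^\beta\prod_j\Bigl(\frac{2s\sqrt r}{w(x_j)}\Bigr)^{N}.
\end{equation}
\end{lemma}

\begin{proof}
By translation invariance, $\Sine$ a.s.\ has no point at $\pm\lambda/2$, so the limit follows from Theorem~\ref{t:limit}. Each $\theta_j$ is uniform, so the inequality is a union bound. The substitution $x_j=(s/\sqrt r)\cot(\theta_j/2)$ maps the complement of the arc onto $[-1,1]$. It gives $\sin^2(\theta_j/2)=s^2/w(x_j)$, and hence
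\[
|e^{i\theta_j}-e^{i\theta_k}|=\frac{2s\sqrt r\,|x_j-x_k|}{\sqrt{w(x_j)w(x_k)}},
\qquad |d\theta_j|=\frac{2s\sqrt r}{w(x_j)}\,dx_j .
\]
This proves \eqref{rho}.
\end{proof}

From now on, $\E$ denotes expectation for the probability density $\rho/P_n(s)$ on $[-1,1]^n$. We will use the statistics
\[
U=\sum_jx_j,\qquad V=\sum_jx_j^2-\frac m{1+s},\qquad
S_\ell=\sum_jw(x_j)x_j^\ell,\qquad S=S_0 .
\]
The definitions and the bound $x^2\le w(x)$ give
\begin{equation}\label{basic}
S=m+rV,\qquad |S_\ell|\le S,\qquad V\le S-\frac m2 .
\end{equation}
We will see that $S$ has order $m$, while $U$, $V$ and $S_1$ have order one.

\section{The loop equations}\label{s:loop}

For a smooth function $g$ on $[-1,1]$, define
\[
L[g]=\frac1\rho\sum_j\partial_j\bigl(\rho\,w(x_j)g(x_j)\bigr).
\]

\begin{proposition}\label{p:loop}
If $g(\pm1)=0$, then for every polynomial $F(x_1,\dots,x_n)$ we have
\begin{equation}\label{ibp}
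\E\bigl[F\,L[g]\bigr]=-\E\sum_jw(x_j)g(x_j)\,\partial_jF .
\end{equation}
In particular, $\E L[g]=0$ for such $g$. For every smooth $g$,
\begin{equation}\label{L}
L[g]=a\sum_jw(x_j)g'(x_j)+b\sum_{j,k}(s^2+rx_jx_k)\frac{g(x_j)-g(x_k)}{x_j-x_k},
\end{equation}
where the quotient is read as $g'(x_j)$ when $j=k$.
\end{proposition}

\begin{proof}
Since $|x|^{\beta-1}$ is locally integrable, $\rho$ is absolutely continuous in each variable and $\partial_j\rho$ is integrable on the cube. Thus \eqref{ibp} is integration by parts, with no boundary terms.

Next, put $v=wg$. Differentiating \eqref{rho} and using $(1-N)w'(x)=-2b(n-1)rx$, we get
\[
L[g]=\sum_jw(x_j)g'(x_j)
+b\sum_{j\ne k}\Bigl(\frac{v(x_j)-v(x_k)}{x_j-x_k}-rx_jg(x_j)-rx_kg(x_k)\Bigr).
\]
The identities
\begin{equation}\label{wid}
s^2+rxy=w(x)-rx(x-y)=w(y)+ry(x-y)
\end{equation}
show that the summand in the double sum is the one in \eqref{L}. Including the terms $j=k$ changes the coefficient of the first sum from $1$ to $1-b=a$.
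\end{proof}

We now evaluate $L$ on polynomials. By \eqref{wid},
\[
(s^2+rxy)\frac{w(x)x^\ell-w(y)y^\ell}{x-y}
=w(x)w(y)\frac{x^\ell-y^\ell}{x-y}+ry\,w(x)x^\ell+rx\,w(y)y^\ell .
\]
So \eqref{L} gives $L[1]=0$ and
\begin{align}
L[x]&=bm^2+brU^2+aS,\label{Lx}\\
L[wx^\ell]&=b\sum_{k=0}^{\ell-1}S_kS_{\ell-1-k}+2brUS_\ell
+a\bigl(\ell s^2S_{\ell-1}+(\ell+2)rS_{\ell+1}\bigr),\qquad \ell\ge0,\notag
\end{align}
where the term with $S_{\ell-1}$ is absent if $\ell=0$. We need only four polynomials, all vanishing at $\pm1$. Using $x^2-1=(w-1)/r$ and \eqref{basic}, we read off
\begin{align}
H_1&:=L[x^2-1]=2bSU+2aS_1,\label{H1}\\
H_2&:=L[x^3-x]=b(S+m)V-bU^2+2bUS_1+a(3S_2-S),\label{H2}\\
H_3&:=L[wx^2-1]=2bSS_1+O\bigl(S(1+|U|)\bigr),\label{H3}\\
H_4&:=L[wx^3-x]=2bSS_2-bm^2+bS_1^2-brU^2+O\bigl(S(1+|U|)\bigr).\label{H4}
\end{align}
The error bounds here hold pointwise on the cube.

The gap probability enters through the following exact identity.

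\begin{lemma}\label{l:der}
For all $n\ge1$ and $0<s<1$,
\[
\frac{d}{ds}\log P_n(s)=-\frac{bn^2s+an}{1-s^2}-\frac{b\,\E U^2+a\,\E V}{s}.
\]
\end{lemma}

\begin{proof}
Direct differentiation of \eqref{rho} gives
\[
sr\,\partial_s\log\rho=N\sum_j\Bigl(1-\frac{2s^2}{w(x_j)}\Bigr),
\qquad
L[x/w]=\frac1\rho\sum_j\partial_j(x_j\rho)=N\sum_j\Bigl(1-\frac{2rx_j^2}{w(x_j)}\Bigr).
\]
For the second formula, note that $\prod_{j<k}|x_j-x_k|^\beta$ is homogeneous of degree $n(N-1)$. The two expressions add up to zero. Since $x/w$ and $x$ agree at $\pm1$, Proposition~\ref{p:loop} gives
\[
sr\,\frac d{ds}\log P_n(s)=-\E L[x/w]=-\E L[x].
\]
Now substitute \eqref{Lx} and $S=m+rV$.
\end{proof}

\section{Moment bounds}\label{s:mom}

The leading terms of $H_1$, $H_2$ and $H_3$ are positive multiples of $U$, $V$ and $S_1$, respectively. We bound each of these statistics by testing the corresponding equation against its cube.

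\begin{lemma}\label{l:mom}
If $m\ge1$, then
\[
\E\bigl[U^2+S_1^2+V^4+U^2V^2\bigr]\le C
\qquad\text{and}\qquad
\E\bigl[S(1+|U|+|V|)\bigr]\le Cm .
\]
\end{lemma}

\begin{proof}
Let $\|X\|=(\E[SX^4]/\E S)^{1/4}$ be the $L^4$ norm for the probability measure weighted by $S$. It is finite for every polynomial $X$, and H\"older's inequality gives
\[
\E\bigl[S|X|^j|Y|^k\bigr]\le\|X\|^j\|Y\|^k\,\E S\qquad\text{for } j,k\ge0,\ j+k\le4 .
\]
The partial derivatives of $U$, $V$ and $S_1$ are at most $3$ in absolute value, and the polynomials $g$ in \eqref{H1}--\eqref{H3} satisfy $|g|\le1$. So \eqref{ibp} with $F=X^3$ gives
\begin{equation}\label{cube}
\E[X^3H_k]\le9\,\E[SX^2]\le9\|X\|^2\,\E S,\qquad X\in\{U,V,S_1\},\quad k=1,2,3 .
\end{equation}

First take $X=U$ and $k=1$. By \eqref{H1} and $|S_1|\le S$ we get $\|U\|^4\le C(\|U\|^3+\|U\|^2)$, so $\|U\|\le C$.

Next take $X=S_1$ and $k=3$. By \eqref{H3} and the bound on $\|U\|$ we get $\|S_1\|^4\le C(\|S_1\|^3+\|S_1\|^2)$, so $\|S_1\|\le C$.

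Finally take $X=V$ and $k=2$. The last inequality in \eqref{basic} gives $-U^2V^3\ge(\frac m2-S)U^2V^2$. Hence, by \eqref{H2},
\[
V^3H_2\ge bSV^4+bm\bigl(V^4+\tfrac12U^2V^2\bigr)-bSU^2V^2-CS|V|^3(1+|U|).
\]
Together with \eqref{cube} and the bound on $\|U\|$, this yields
\[
\|V\|^4+\frac m{\E S}\,\E\bigl[V^4+\tfrac12U^2V^2\bigr]\le C\bigl(\|V\|^3+\|V\|^2\bigr).
\]
It follows that $\|V\|\le C$, and then that
\[
\E\bigl[V^4+U^2V^2\bigr]\le C\,\frac{\E S}m\le C\bigl(1+\E|V|\bigr).
\]
Since $\E|V|\le(\E V^4)^{1/4}$, we conclude that $\E[V^4+U^2V^2]\le C$ and $\E S\le Cm$. The second claim now follows from $\|U\|,\|V\|\le C$.

It remains to bound $\E U^2$ and $\E S_1^2$. We have $m\le S+|V|\le S+\frac12(m+V^2)$, so $m\le2S+V^2$. Using $|S_1|\le S$ once more, we obtain
\[
m\,\E\bigl[U^2+S_1^2\bigr]\le\E\bigl[2SU^2+2SS_1^2+S|S_1|V^2\bigr]+\E[U^2V^2]
\le C\,\E S+C\le Cm .\qedhere
\]
\end{proof}

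\section{The proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume that $m=ns\ge1$. Proposition~\ref{p:loop} gives
\[
\E H_4=0,\qquad \E[UH_1]=\E[S-S_2],\qquad \E H_2=0 .
\]
In the first term of each of \eqref{H4}, \eqref{H1} and \eqref{H2}, write $S=m+rV$. The three equations become
\begin{align*}
2bm\,\E S_2&=bm^2+O\bigl(\E[S(1+|U|+|V|)+U^2+S_1^2]\bigr),\\
2bm\,\E U^2&=\E[S-S_2]+O\bigl(\E[U^2|V|+|US_1|]\bigr),\\
2bm\,\E V&=a\,\E[S-3S_2]+O\bigl(\E[V^2+U^2+|US_1|]\bigr).
\end{align*}
By Lemma~\ref{l:mom} and the Cauchy--Schwarz inequality, the first error term is $O(m)$, the other two are $O(1)$, and $\E S=m+O(1)$. Therefore
\[
\E S_2=\frac m2+O(1),\qquad
\E U^2=\frac1{4b}+O\Bigl(\frac1m\Bigr),\qquad
\E V=-\frac a{4b}+O\Bigl(\frac1m\Bigr).
\]
This produces the exponent:
\[
b\,\E U^2+a\,\E V=\frac14-\frac{a^2}{4b}+O\Bigl(\frac1m\Bigr)=-\gamma_\beta+O\Bigl(\frac1m\Bigr).
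\]
By Lemma~\ref{l:der}, the function
\begin{equation}\label{Rn}
R_n(s)=\log P_n(s)-\frac{bn^2}2\log(1-s^2)+\frac{an}2\log\frac{1+s}{1-s}-\gamma_\beta\log(ns)
\end{equation}
thus has derivative $O(1/(ns^2))$ on $[1/n,1)$. Integrating, we get
\begin{equation}\label{cauchy}
|R_n(s)-R_n(s')|\le\frac C{ns},\qquad \frac1n\le s\le s'<1 .
\end{equation}

Now fix $\lambda\ge5$, set $s=\sin\frac\lambda{4n}$ and let $n\to\infty$. Then $ns\to\lambda/4>1$, and by Lemma~\ref{l:prelim} the numbers $R_n(s)$ converge in $[-\infty,\infty)$ to
\[
R(\lambda)=\log p_\lambda+\frac\beta{64}\lambda^2-\Bigl(\frac\beta8-\frac14\Bigr)\lambda-\gamma_\beta\log\frac\lambda4 .
\]
The same lemma gives $p_5\ge1-\frac5{2\pi}>0$, so $R(5)$ is finite. By \eqref{cauchy}, $R$ is then finite on $[5,\infty)$, and
\[
|R(\lambda)-R(\lambda')|\le\frac C\lambda,\qquad5\le\lambda\le\lambda' .
\]
Hence $R(\lambda)=R(\infty)+O(1/\lambda)$ for a finite constant $R(\infty)$. This is \eqref{main}, with error term $O(1/\lambda)$ and $\kappa_\beta=4^{-\gamma_\beta}e^{R(\infty)}\in(0,\infty)$.
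\end{proof}

\section{Evaluation of the constant $\kappa_\beta$}\label{s:const}

We use the following cases of the Selberg and Dyson integrals, valid for all $b>0$ [see \citet{Fo10}, Chapter~4]:
\begin{gather*}
I_n:=\int_{[0,1]^n}\prod_{j<k}|x_j-x_k|^{2b}\,dx
=\prod_{j=0}^{n-1}\frac{\Gamma(1+jb)^2\,\Gamma(1+(j+1)b)}{\Gamma(2+(n+j-1)b)\,\Gamma(1+b)},\\
Z_n=(2\pi)^n\frac{\Gamma(1+nb)}{\Gamma(1+b)^n}.
\end{gather*}

\begin{proof}[Proof of Theorem~\ref{t:const}]
Fix $n$ and let $s\uparrow1$. Then $w\to1$ uniformly, so \eqref{rho} gives $r^{-nN/2}P_n(s)\to4^{nN}I_n/Z_n$. Since $N=bn+a$, the two middle terms of \eqref{Rn} add up to $-\frac{nN}2\log r+an\log(1+s)$. Thus $R_n(s)$ has a limit $R_n(1)$. With $G_n=\prod_{j=0}^{n-1}\Gamma(1+jb)$, it is given by
\begin{equation}\label{R1}
e^{R_n(1)}=\frac{2^{2bn^2+3an}}{n^{\gamma_\beta}(2\pi)^n}\,\frac{G_n^4}{G_{2n}}
\prod_{j=n}^{2n-1}\frac{\Gamma(1+jb)}{\Gamma(1+a+jb)} .
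\end{equation}

To expand $G_n$, sum the definition of $\varepsilon(jb)$ over $1\le j\le n$ and remove the term $\log\Gamma(1+nb)$. Stirling's formula, the expansion $\sum_{j\le n}1/j=\log n+\gamma_{\mathrm E}+o(1)$ and the Glaisher--Kinkelin formula
\[
\sum_{j=1}^nj\log j=\Bigl(\frac{n^2}2+\frac n2+\frac1{12}\Bigr)\log n-\frac{n^2}4+\frac1{12}-\zeta'(-1)+o(1)
\]
give
\begin{equation}\label{G}
\log G_n=\frac{bn^2+an}2\log(bn)-\frac{3b}4n^2+\frac n2(\log2\pi-a)+\frac{\gamma_\beta}3\log n+K_\beta+o(1).
\end{equation}
Consequently,
\begin{align*}
\log\frac{G_n^4}{G_{2n}}
={}&an\log(bn)-(2bn^2+an)\log2+n(\log2\pi-a)\\
&+\gamma_\beta\log n-\frac{\gamma_\beta}3\log2+3K_\beta+o(1).
\end{align*}
Stirling's formula also gives $\log\frac{\Gamma(1+a+z)}{\Gamma(1+z)}=a\log z+\frac{a(a+1)}{2z}+O(z^{-2})$ as $z\to\infty$, and hence
\[
\sum_{j=n}^{2n-1}\log\frac{\Gamma(1+a+jb)}{\Gamma(1+jb)}=an\log(4bn)-an+\frac{a^2}b\log2+o(1).
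\]
When we substitute these expansions into \eqref{R1}, all the growing terms cancel. As $a^2/b=4\gamma_\beta+1$, what remains is
\[
\lim_{n\to\infty}R_n(1)=3K_\beta-\Bigl(1+\frac{13}3\gamma_\beta\Bigr)\log2 .
\]
In \eqref{cauchy}, take $s=\sin\frac\lambda{4n}$ and let $s'\uparrow1$, then $n\to\infty$, then $\lambda\to\infty$. This shows that the last limit equals $R(\infty)$. The theorem follows from $\kappa_\beta=4^{-\gamma_\beta}e^{R(\infty)}$.
\end{proof}

\begin{remark}
For $\beta=1,2,4$, the product $G_n$ can be written in terms of the Barnes $G$-function, and \eqref{G} gives
\[
K_1=\tfrac12\zeta'(-1)+\tfrac14\log2,\qquad K_2=\zeta'(-1),\qquad K_4=\tfrac12\zeta'(-1)-\tfrac7{24}\log2 .
\]
Theorem~\ref{t:const} then returns the three classical values
\[
\kappa_1=2^{13/24}e^{3\zeta'(-1)/2},\qquad
\kappa_2=2^{7/12}e^{3\zeta'(-1)},\qquad
\kappa_4=2^{-13/12}e^{3\zeta'(-1)/2}.
\]
\citet{Fo14} states his conjecture at density $1/\pi$, that is, for $2^{\gamma_\beta}\kappa_\beta$, in terms of the Stirling modular form $\rho_2$. The product and inversion formulas for $\rho_2$ quoted there give $e^{K_\beta}=\sqrt{2\pi}/\rho_2(1,2/\beta)$, which turns Theorem~\ref{t:const} into his formula.
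\end{remark}

\end{document}
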